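\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sy}[1]{\mathcal{S}_2 #1}
\renewcommand{\theta}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gram}{Gram}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\gl}{GL}

\title[The Steiner graph of a ternary quartic]{The Steiner Graph of a Ternary Quartic:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

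\begin{document}

\begin{abstract}
A smooth psd ternary quartic has eight representations as a sum of three squares. Its Steiner graph records which pairs of them are joined by a segment in the boundary of the Gram spectrahedron. Completing work of Plaumann, Sturmfels and Vinzant, Vill proved that this graph is always $K_4\sqcup K_4$. We give a short proof by linear algebra, unique factorization and B\'ezout's theorem for a conic and a cubic. It does not use the combinatorics of the 28 bitangents. The same method recovers Vill's results that faces of dimension 2 always exist and that faces of dimension 1 generically do not.
\end{abstract}

\maketitle

\section{Introduction}

Write $R_d=\R[x,y,z]_d$, and let $\mu\colon\sy{R_2}\to R_4$ be the multiplication map on symmetric tensors. A representation $f=\sum q_i^2$ of a quartic determines the positive semidefinite (psd) tensor $\sum q_i\otimes q_i$. These tensors form the Gram spectrahedron
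\[
\gram(f)=\{\theta\in\sy{R_2}\colon \theta\succeq0,\ \mu(\theta)=f\}.
\]
We call $f$ smooth if the complex projective curve $f=0$ is smooth.

By Hilbert's theorem \cite{hilbert}, a psd ternary quartic is a sum of three squares. Powers, Reznick, Scheiderer and Sottile \cite{prss} proved that in the smooth case $\gram(f)$ has exactly eight points of rank 3. They are the vertices of the Steiner graph, in which two points are adjacent if the segment between them lies in the boundary of $\gram(f)$.

Plaumann, Sturmfels and Vinzant \cite[Section 6]{psv} introduced this graph and found two disjoint copies of $K_4$ in it. They label the 28 bitangents by means of the Cayley octad of a real determinantal representation, and then decide which of the 63 Steiner complexes give psd tensors. Vill \cite[Section 4]{vill} showed that there are no further edges, for every smooth $f$. That argument uses azygetic triples of bitangents, Noether's $AF+BG$ theorem and a case analysis of contact points. We know of no other complete proof.

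In this paper we prove both halves of the theorem directly (Theorem \ref{thm:main}). The only facts about quartics that we quote are Hilbert's theorem and the number eight, which is already part of the definition of the graph. The proof studies the operation
\[
f=q^2+|lm|^2\quad\longmapsto\quad f=q^2+|l\bar m|^2,
\]
where $q$ is a real quadratic form and $l,m$ are complex linear forms. We call it a switch. There are three steps.
\begin{enumerate}
\item Each vertex has three switches, because a conic meets a cubic in six points.
\item Each edge is a switch, because a singular quadric through the Veronese surface is singular at a point of that surface.
\item The three switches of a vertex are pairwise adjacent, by an identity for a $2\times2$ determinant.
\end{enumerate}
Hence every connected component is a $K_4$.

Several ingredients are known, although we prove them here. The six points in (1) are the six pairs of a Steiner complex \cite[Section 254]{salmon}, \cite[Proposition 5.7]{psv}. The description of the quadrics through the Veronese surface is classical. Conjugating a factor is the usual way to pass between representations of a binary form by two squares \cite[Example 2.13]{clr}, \cite[Section 6]{scheiderer}, and the edges in \cite[Lemma 6.4]{psv} also come from regrouping four linear factors. The unique factorization argument in (2) is the first and easiest case of Vill's proof. Our contribution is to show that every edge falls under this case, and to replace the labelling of the vertices by the count (1) and the identity (3).

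Section \ref{sec:tensors} describes the kernel of $\mu$. Section \ref{sec:switch} constructs the switches, and Section \ref{sec:graph} proves the theorem. Section \ref{sec:faces} is not needed for this proof. It derives the results of \cite{vill} on the dimensions of faces and the ranks of extreme points.

\section{Gram tensors of ternary quartics}
\label{sec:tensors}

Throughout, $f\in R_4$ is psd and smooth. Let $X,Y$ be two triples of variables. Writing $p(X)q(Y)$ for $p\otimes q$, we view $\theta\in\sy{R_2}$ as a symmetric biquadratic form $\theta(X,Y)$. Then $\mu(\theta)=\theta(X,X)$. For quadratic forms $p,q$ and linear forms $a,b$ put
\[
p\odot q=\tfrac12\bigl(p(X)q(Y)+q(X)p(Y)\bigr),\qquad [a,b]=a(X)b(Y)-b(X)a(Y).
\]
If linear forms are identified with their coefficient vectors, then $[a,b]=(a\times b)\cdot(X\times Y)$. In particular, every alternating bilinear form is a linear form in $X\times Y$.

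Any $\theta\in\sy{R_2}$ can be written as $\sum\pm q_i\odot q_i$ with linearly independent $q_i\in R_2$. The span of the $q_i$ is the \emph{image} $\im\theta$, and its dimension is the \emph{rank}. We call $\theta$ \emph{degenerate} if its rank is less than 6. A \emph{base point} of $\theta$ is a common zero $0\ne P\in\C^3$ of $\im\theta$. Equivalently, $\theta(P,Y)$ vanishes identically in $Y$.

\begin{lem}
\label{lem:basic}
No element of $\gram(f)$ has a base point, so each has rank at least $3$. The relative boundary of $\gram(f)$ consists of its degenerate elements.
\end{lem}
\begin{proof}
A common zero of the $q_i$ is a singular point of $\sum q_i^2$, and two conics always meet. This gives the first claim. A real zero of $f$ would be a minimum, hence a singular point, so $f$ is positive definite. If $\iota$ is a positive definite tensor and $\varepsilon>0$ is small, then $f-\varepsilon\mu(\iota)$ is a sum of squares by Hilbert's theorem. Thus $\gram(f)$ contains positive definite tensors, and these form its relative interior.
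\end{proof}

Two points of $\gram(f)$ differ by an element of $\ker\mu$, which is the space of quadrics through the Veronese surface.

\begin{lem}
\label{lem:kernel}
The elements of $\ker\mu$ are the tensors $\delta=M(X\times Y)$, where $M$ is a real ternary quadratic form, uniquely determined by $\delta$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\delta$ is degenerate;
\item[(ii)] $M$ has rank at most $2$;
\item[(iii)] $\delta$ has a base point.
\end{enumerate}
\end{lem}
\begin{proof}
The linear map $M\mapsto M(X\times Y)$ takes values in $\ker\mu$. It is injective because every vector is a cross product, and it is onto because $\dim\ker\mu=21-15=6$.

(i)$\Rightarrow$(ii): Suppose that $M$ has rank 3. For $g\in\gl_3(\C)$ we have $gX\times gY=\det(g)\,g^{-T}(X\times Y)$. So a complex change of coordinates turns $\delta$ into a nonzero multiple of $[x,y]^2+[x,z]^2+[y,z]^2$. In the basis $x^2,y^2,z^2,xy,xz,yz$, this tensor has the invertible matrix
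\[
\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}\oplus(-2I_3).
\]

(ii)$\Rightarrow$(iii): Over $\C$, the form $M(w)$ has a linear factor $P\cdot w$ with $P\ne0$. Since $P\cdot(P\times Y)=0$, we get $\delta(P,Y)=0$.

(iii)$\Rightarrow$(i): The forms in $R_2$ have no common zero.
\end{proof}

\section{Sums of three squares}
\label{sec:switch}

A \emph{vertex} will mean a point of rank 3 in $\gram(f)$.

\begin{thm}[{\cite[Theorem 1]{prss}}]
\label{thm:eight}
A smooth psd ternary quartic has exactly eight vertices.
\end{thm}

\begin{rem}
In \cite{prss}, two representations are identified if they span the same space $U$. This gives the same count. Indeed, the difference of two vertices with image $U$ has a base point by Lemma \ref{lem:kernel}, so its image is smaller than $U$. It therefore equals $p\odot p'$ for complex forms $p,p'$ with $pp'=0$, and so it is zero.
\end{rem}

Fix a vertex $\theta=\sum_{i=1}^3q_i\odot q_i$. Give $U=\im\theta$ the inner product for which $q_1,q_2,q_3$ is orthonormal. Then $\theta=q\odot q+r\odot r+s\odot s$ holds exactly when $q,r,s$ is an orthonormal basis of $U$. With $p=r+is$, this reads
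\begin{equation}
\label{eq:split}
\theta=q\odot q+p\odot\bar p,\qquad f=q^2+p\bar p.
\end{equation}
Extend the inner product bilinearly to $U_\C=U\otimes\C$, and let
\[
C_\theta=\{[p]\in\P(U_\C)\colon\langle p,p\rangle=0\}.
\]
This is a smooth conic without real points. The equation $\langle p,p\rangle=0$ says that $\Re p$ and $\Im p$ are orthogonal and of equal length. Hence every point of $C_\theta$ has a representative $p$ that occurs in a decomposition \eqref{eq:split}. It is unique up to a factor of modulus 1, and we always choose such a representative.

\begin{lem}
\label{lem:six}
Exactly six points $[p]\in C_\theta$ are products $p=lm$ of complex linear forms. They form three conjugate pairs. For each of them, no two of $l,m,\bar l,\bar m$ are proportional.
\end{lem}
\begin{proof}
Let $p=lm$ be such a point, so that $f=q^2+lm\bar l\bar m$. A common zero of $q$ and two of the four linear factors would be a singular point of $f$. Since every line meets $q=0$, no two of the factors are proportional. Choose complex coordinates with $l=x$ and $m=y$. Then $q(0,0,1)\ne0$, for the same reason.

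The reducible quadratic forms are the zeros of the determinant, which is a cubic. The tangent line of $C_\theta$ at $[p]$ is spanned by $p$ and $q$, and
\[
\det(xy+tq)=-\tfrac14\,q(0,0,1)\,t+O(t^2).
\]
So every zero of the determinant on $C_\theta$ is simple. By B\'ezout's theorem there are six zeros, and conjugation fixes none of them.
\end{proof}

\begin{dfn}
If $p=lm$ in \eqref{eq:split}, the \emph{switch} of $\theta$ at $p$ is
\[
\theta_p=q\odot q+(l\bar m)\odot(\bar lm).
\]
\end{dfn}

This is a psd Gram tensor of $f$ of rank at most 3, so it is a vertex by Lemma \ref{lem:basic}. It is unchanged if we exchange $l$ and $m$, conjugate both, or multiply them by scalars whose product has modulus 1. Thus it depends only on the pair $\{[p],[\bar p]\}$, and Lemma \ref{lem:six} gives three switches $\theta_1,\theta_2,\theta_3$ of $\theta$.

Write $l=a+ib$ and $m=c+id$ with $a,b,c,d\in R_1$. Then
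\begin{equation}
\label{eq:diff}
\theta_p-\theta=2\,[a,b]\,[c,d].
\end{equation}
To see this, take $X,Y$ real and put $u=l(X)\bar l(Y)$ and $v=m(X)\bar m(Y)$. The left side is $\Re(u\bar v)-\Re(uv)=2\Im u\Im v$, and we have $\Im u=-[a,b]$ and $\Im v=-[c,d]$.

\begin{example}
Let $\theta$ be the vertex given by $f=(x^2)^2+(y^2)^2+(z^2)^2$. The six points are $x^2\pm iy^2$, $x^2\pm iz^2$ and $y^2\pm iz^2$. The switches are $\theta-[x,y]^2$, $\theta-[x,z]^2$ and $\theta-[y,z]^2$. The first is the representation $f=(x^2-y^2)^2+2(xy)^2+(z^2)^2$.
\end{example}

\section{The Steiner graph}
\label{sec:graph}

\begin{dfn}
Two distinct vertices are \emph{adjacent} if the segment between them lies in the relative boundary of $\gram(f)$. The resulting graph is the \emph{Steiner graph} of $f$.
\end{dfn}

\begin{thm}
\label{thm:main}
For every smooth psd ternary quartic, the Steiner graph is isomorphic to $K_4\sqcup K_4$.
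\end{thm}

We first express adjacency in terms of the difference of two vertices.

\begin{lem}
\label{lem:adjacent}
Distinct vertices $\theta,\theta'$ are adjacent if and only if $\theta-\theta'$ is degenerate.
\end{lem}
\begin{proof}
Write $\theta=\sum_{i=1}^3 q_i\odot q_i$ and $\theta'=\sum_{i=1}^3 q_i'\odot q_i'$. For any nonzero real $s,t$, the tensor $s\theta+t\theta'$ is degenerate exactly when the six forms $q_i,q_i'$ are linearly dependent. Now apply Lemma \ref{lem:basic}.
\end{proof}

\begin{prop}
\label{prop:edges}
Every vertex $\theta'$ adjacent to $\theta$ is a switch of $\theta$.
\end{prop}
\begin{proof}
Keep the notation $q_i,q_i'$. By Lemmas \ref{lem:adjacent} and \ref{lem:kernel}, the tensor $\theta-\theta'$ has a base point $P$. So $\theta(P,Y)=\theta'(P,Y)$, and this form is nonzero by Lemma \ref{lem:basic}. Taking the real or the imaginary part of evaluation at $P$, we find a linear functional $\lambda\colon R_2\to\R$ with
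\[
q:=\sum\lambda(q_i)\,q_i=\sum\lambda(q_i')\,q_i'\ne0.
\]
Applying $\lambda$ gives $\sum\lambda(q_i)^2=\sum\lambda(q_i')^2$. Scale $\lambda$ so that both sums are 1. Then $q$ is a unit vector for both $\theta$ and $\theta'$. Extending it to orthonormal bases of the two images, we obtain
\[
\theta=q\odot q+p\odot\bar p,\qquad\theta'=q\odot q+h\odot\bar h,\qquad p\bar p=f-q^2=h\bar h.
\]

If $h$ were a multiple of $p$ or $\bar p$, the factor would have modulus 1, and $\theta'$ would equal $\theta$. By unique factorization, therefore, $p=lm$ is reducible and $h$ is a multiple of one of $l\bar l$, $m\bar m$, $l\bar m$, $\bar lm$. The first two are excluded because $C_{\theta'}$ has no real points. The factor again has modulus 1, so $\theta'=\theta_p$.
\end{proof}

\begin{prop}
\label{prop:clique}
A vertex $\theta$ and its switches $\theta_1,\theta_2,\theta_3$ are four distinct, pairwise adjacent vertices.
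\end{prop}
\begin{proof}
Let $\theta_j$ be the switch at $p_j=(a_j+ib_j)(c_j+id_j)$. The real vectors $P_j=a_j\times b_j$ and $Q_j=c_j\times d_j$ are nonzero by Lemma \ref{lem:six}, and both are zeros of $p_j$ and $\bar p_j$. By \eqref{eq:diff},
\[
\theta_j-\theta=2\,(P_j\cdot w)(Q_j\cdot w),\qquad w=X\times Y.
\]
This tensor is nonzero and degenerate by Lemma \ref{lem:kernel}, so $\theta_j$ is adjacent to $\theta$. By symmetry it remains to treat the pair $\theta_1,\theta_2$.

If $\theta_1=\theta_2$, then $P_1$ is proportional to $P_2$ or $Q_2$. Hence $p_1,\bar p_1,p_2$ all vanish at $P_1$. They are three distinct points of a smooth conic, so they span $U_\C$. Then $\theta$ has a base point, which is impossible. Thus $\theta_1\ne\theta_2$.

The two planes $\spn(\Re p_j,\Im p_j)$, $j=1,2$, in the 3-dimensional space $U$ share a unit vector $r$. Multiplying each $p_j$ by a scalar of modulus 1, we may assume that $\Re p_1=\Re p_2=r$. The bilinear forms
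\[
B_j(X,Y)=a_j(X)c_j(Y)-b_j(X)d_j(Y)\qquad(j=1,2)
\]
then satisfy $B_j(X,X)=r(X)$. So $B_j=S+\omega_j$, where $S$ is the symmetric bilinear form of $r$ and $\omega_j$ is alternating. Take determinants in
\[
\begin{pmatrix}a_j(X)&b_j(X)\\a_j(Y)&b_j(Y)\end{pmatrix}
\begin{pmatrix}c_j(X)&c_j(Y)\\-d_j(X)&-d_j(Y)\end{pmatrix}
=\begin{pmatrix}r(X)&S+\omega_j\\S-\omega_j&r(Y)\end{pmatrix}.
\]
This gives $[a_j,b_j][c_j,d_j]=S^2-r(X)r(Y)-\omega_j^2$. By \eqref{eq:diff},
\[
\theta_1-\theta_2=2\,(\omega_2^2-\omega_1^2).
\]
Since $\omega_1,\omega_2$ are linear forms in $X\times Y$, this tensor is degenerate by Lemma \ref{lem:kernel}. So $\theta_1$ and $\theta_2$ are adjacent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:edges} and \ref{prop:clique}, every vertex has exactly three neighbours and forms a $K_4$ with them. No edge can leave this $K_4$, so it is a connected component. There are eight vertices by Theorem \ref{thm:eight}, hence two components.
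\end{proof}

\begin{rem}
The two quadruples of pairwise syzygetic Steiner complexes in \cite[Section 6]{psv} span complete subgraphs, so they are the two components.
\end{rem}

\section{Faces of the Gram spectrahedron}
\label{sec:faces}

The results of this section are due to Vill \cite[Section 5]{vill}. We derive them from Lemma \ref{lem:kernel} and Theorem \ref{thm:main}.

We use the following general facts about spectrahedra, see \cite{rg} and \cite[Section 2]{scheiderer}. The relative interior points of a nonempty face $F$ all have the same image $W$, and $W$ determines $F$. The \emph{rank} of $F$ is $\dim W$, and a proper subface has smaller rank. The affine hull of $F$ is a translate of $L=\ker\mu\cap\sy{W}$.

\subsection{Faces of positive dimension}

Define the \emph{type} of $M(X\times Y)\in\ker\mu$ to be the rank of $M$. A sum of two linearly independent elements of type 1 has type 2. In suitable real coordinates, an element of type 1 is a multiple of $[x,y]^2$, and its image is $\R[x,y]_2$. For $g=\alpha x^2+2\beta xy+\gamma y^2$ put
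\[
\delta_g=g([x,z],[y,z])=2\bigl(g\odot z^2-\alpha\,xz\odot xz-2\beta\,xz\odot yz-\gamma\,yz\odot yz\bigr).
\]
In suitable real coordinates, an element of type 2 equals $\delta_g$ with $g$ of rank 2, and its image is $zR_1+\R g$.

\begin{prop}
\label{prop:faces}
Let $F$ be a proper face of $\gram(f)$ of positive dimension. In suitable real coordinates, one of the following holds.
\begin{enumerate}
\item[(i)] $W=zR_1\oplus W'$ for a plane $W'\subset\R[x,y]_2$, and $L=\{\delta_g\colon g\in W'\}$. The face has rank $5$ and dimension $2$.
\item[(ii)] $W=\R[x,y]_2\oplus\R z^2$, and $L$ is spanned by $[x,y]^2$. The face has rank $4$ and dimension $1$, and $f$ is even in $z$.
\end{enumerate}
\end{prop}
\begin{proof}
The space $W$ has dimension at most 5 and no base point. In particular, $L$ has no element of type 3.

Suppose first that $W\supseteq zR_1$ for some linear form $z\ne0$. Then $W=zR_1\oplus W'$ with $W'\subset\R[x,y]_2$, and the two conditions on $W$ force $\dim W'=2$. The form $z$ is unique up to scaling, because for independent $z,z'$ the space $zR_1+z'R_1$ has dimension 5 and a base point. Hence the elements of type 2 in $L$ are exactly the $\delta_g$ with $g\in W'$ of rank 2. Such $g$ exist, so these elements are dense in $L$. This gives (i).

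Otherwise $L$ has no element of type 2. It is then spanned by one element of type 1, say $[x,y]^2$, and $W\supseteq\R[x,y]_2$. Some form in $W$ is nonzero at $(0,0,1)$. Completing the square, we may assume that $z^2\in W$. If $\dim W=5$, then $W$ contains $\ell z$ for some $0\neq\ell\in\R[x,y]_1$. Thus $W\supseteq\ell R_1$, which we have excluded. So $W$ is as in (ii). The quartic $f$ is even in $z$ because all forms in $W$ are.
\end{proof}

\begin{cor}
\label{cor:faces}
For every smooth psd quartic $f$, the spectrahedron $\gram(f)$ has a face of rank $5$ and dimension $2$. If it has a face of dimension $1$, then $f$ is invariant under a reflection of $\R^3$. This does not happen for generic $f$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:faces}, vertices are extreme points, so no three are collinear. Take a triangle in the Steiner graph. Its three side vectors are pairwise independent and have sum zero, so one of them is not of type 1. The smallest face containing that side is proper and must fall under (i).

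A face of dimension 1 falls under (ii), which provides the reflection. Reflections depend on 4 parameters, and each fixes a 9-dimensional space of quartics. Since $4+9<15$, the last claim follows.
\end{proof}

\subsection{Ranks of extreme points}

\begin{cor}
For every smooth psd quartic $f$, the spectrahedron $\gram(f)$ has extreme points of ranks $3$ and $4$. For generic psd $f$ it has extreme points of all ranks $3,4,5$ in the Pataki interval.
\end{cor}
\begin{proof}
The vertices have rank 3. For rank 4, note that distinct 1-dimensional faces are never parallel. Indeed, in case (ii) the line $L$ determines $\R[x,y]_1$. As $f$ has a nonzero $z^4$ term, the absence of terms of degree 3 in $z$ then determines $z$ up to scaling. So $L$ determines $W$.

Let $F$ be a face as in (i). The plane $W'$ contains at most two forms of rank 1 up to scaling, so $F$ has at most two 1-dimensional faces. Hence $F$ is not a polygon, and it has infinitely many extreme points. All have rank at most 4, and only finitely many have rank 3.

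For rank 5 we follow the density argument of \cite[Section 5]{scheiderer}. Consider the quintuples $(q_i)\in R_2^5$ whose 15 products $q_iq_j$ are linearly independent. For each of them, $\sum q_i\odot q_i$ is an extreme point of rank 5 of $\gram(\sum q_i^2)$. They form a Zariski open set. This set contains every basis of the harmonic quadratic forms, since the image of an element of type 1 or 2 contains a nonzero real square, which is not harmonic. By Hilbert's theorem, $(q_i)\mapsto\sum q_i^2$ maps $R_2^5$ onto the psd cone. The image of our open set is therefore dense and semialgebraic, so it contains a dense open subset of the cone.
\end{proof}

\end{document}
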